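\documentclass[10pt,a4paper]{amsart}
\usepackage[english]{babel}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amsthm,amssymb,hyperref}

\DeclareMathOperator{\Col}{Col}
\newcommand{\chang}{\twoheadrightarrow}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem*{theorem*}{Theorem}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{question}{Question}
\newtheorem*{remark}{Remark}

\begin{document}

\title{Chang's Conjecture at $\aleph_{\omega+1}$ by counting names}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{abstract}
We give a short proof of Hayut's theorem that $(\aleph_{\omega+1},\aleph_\omega)\chang(\aleph_1,\aleph_0)$ can be forced from a $(+\omega+1)$-subcompact cardinal. One application of Hausdorff's formula replaces both the Erd\H{o}s--Rado theorem and the analysis of the collapse. The proof needs less cardinal arithmetic than the original, and it extends to other small forcing notions.
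\end{abstract}
\maketitle

\section{Introduction}
The L\"owenheim--Skolem theorem lets us prescribe the cardinality of an elementary submodel. Chang's Conjecture asks for control over two cardinalities at once.

\begin{definition}
For infinite cardinals $\nu<\mu$, the relation $(\mu^+,\mu)\chang(\nu^+,\nu)$ means that whenever $M$ is a structure of size $\mu^+$ in a countable language, with a unary predicate $A$ of size $\mu$, some $N\prec M$ satisfies $|N|=\nu^+$ and $|N\cap A|=\nu$.
\end{definition}

The first instance with $\mu$ singular is $(\aleph_{\omega+1},\aleph_\omega)\chang(\aleph_1,\aleph_0)$. Levinski, Magidor and Shelah \cite{LMS} proved it consistent from a hypothesis somewhat stronger than a huge cardinal. Hayut \cite[Theorem 17]{Hayut} brought the hypothesis down below a supercompact cardinal. We prove his theorem in the following form.

\begin{theorem*}
If $\kappa$ is $(+\omega+1)$-subcompact and $2^\kappa<\kappa^{+\omega}$, then for some $\rho<\kappa$,
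\[\Vdash_{\Col(\omega,\rho^{+\omega})\times\Col(\rho^{+\omega+2},<\kappa)}\ (\aleph_{\omega+1},\aleph_\omega)\chang(\aleph_1,\aleph_0).\]
\end{theorem*}

The large cardinal, the forcing and the conclusion are those of \cite{Hayut}. The theorem there assumes that $\kappa^{+\omega}$ is a strong limit (a hypothesis left implicit in the introduction of that paper), and this implies $2^\kappa<\kappa^{+\omega}$.

Hayut's proof chooses a name for a counterexample for every candidate $\rho$, applies subcompactness to obtain an embedding $j$, and tests the counterexample belonging to the critical point $\rho$ on the set $j[\rho^{+\omega+1}]$. We keep this outline. He then reaches a contradiction in four steps. He extracts a name for a long increasing sequence of values of the counterexample. He decides the corresponding arguments, using the closure of one factor and the size of the other. He pulls the resulting inequalities back along $j$, which gives a coloring of pairs. Finally, he applies the Erd\H{o}s--Rado theorem. The later versions of Eskew and Hayut, in \cite[Section 3]{EH1} and \cite[Section 3]{EH2}, follow the same pattern.

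We need none of the four steps. The point is that a forcing of size $\kappa$ has, up to equivalence, fewer than $\kappa^{+\omega}$ names for ordinals below $\kappa^{+n}$, and the bound survives when $\kappa$ many forcing notions are treated together. So we may apply subcompactness to a ground model function whose values are the names themselves. A set on which this function takes few values will also have a small image under the counterexample, whichever generic filter is used.

Counting arguments of this kind are familiar in the absence of forcing. They are used to add small ordinals to a Chang substructure: see Foreman \cite[Section 2.2.1]{Foreman}, Eskew and Hayut \cite[Section 2]{EH2}, and Adolf \cite[Section 2]{Adolf}. Closest to ours is Hayut's proof of Chang's Conjecture in the ground model \cite[Theorem 16]{Hayut}, which ends by counting sequences of truncated values of the counterexamples. What we add is to treat the forcing condition as one more coordinate of such a sequence, and to count before reflecting.

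Section~\ref{sec:comb} extracts from subcompactness the property of functions that we use. Section~\ref{sec:con} contains the proof of the theorem and an extension to other forcing notions. We argue in ZFC, write $f[X]$ for the image of $X$ under $f$, and write $p\le q$ when $p$ is the stronger condition. Expressions such as $\rho^{+\omega+1}$ are always evaluated in the ground model. Only textbook facts \cite{Jech} are taken for granted.

\section{A combinatorial consequence of subcompactness}\label{sec:comb}
We use the following version of Jensen's notion, as in \cite{Hayut}.

\begin{definition}
A cardinal $\kappa$ is \emph{$(+\omega+1)$-subcompact} if each $A\subseteq H(\kappa^{+\omega+1})$ admits an elementary embedding
\[j\colon\langle H(\rho^{+\omega+1}),\in,\rho,B\rangle\to\langle H(\kappa^{+\omega+1}),\in,\kappa,A\rangle\]
with critical point $\rho$, for some $\rho<\kappa$ and $B\subseteq H(\rho^{+\omega+1})$.
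\end{definition}

Here $\rho$ is measurable, as witnessed by $\{S\subseteq\rho\mid\rho\in j(S)\}$. In particular $\rho$ is inaccessible, and by elementarity so is $\kappa$.

\begin{lemma}\label{lem:reflect}
Let $\kappa$ be $(+\omega+1)$-subcompact and let $\mu=\kappa^{+\omega}$. Let $F$ be a function on $(\mu^+)^{<\omega}\times\omega$ that takes at most $\mu$ values. Then there are an infinite cardinal $\rho<\kappa$ and a set $X\subseteq\mu^+$ such that
\[|X|=\rho^{+\omega+1}\quad\text{and}\quad|F[X^{<\omega}\times\omega]|\le\rho^{+\omega}.\]
\end{lemma}
\begin{proof}
After renaming its values, $F$ maps into $\mu$. Take $\rho$, $B$ and $j$ for $A=F$. The largest cardinals of the two structures are $\rho^{+\omega}$ and $\mu$, so by elementarity $B$ is a function from $(\rho^{+\omega+1})^{<\omega}\times\omega$ into $\rho^{+\omega}$. Let $X=j[\rho^{+\omega+1}]$. Every member of $X^{<\omega}\times\omega$ is $j(x)$ for some $x$ in the domain of $B$, and $F(j(x))=j(B(x))\in j[\rho^{+\omega}]$.
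\end{proof}

\section{Consistency results}\label{sec:con}
\subsection{Chang's Conjecture at \texorpdfstring{$\aleph_{\omega+1}$}{aleph omega+1}}
We first recall the usual translation from structures to functions.

\begin{lemma}[Folklore]\label{lem:skolem}
If $(\mu^+,\mu)\chang(\nu^+,\nu)$ fails, then there is $f\colon(\mu^+)^{<\omega}\to\mu$ such that $|f[X^{<\omega}]|>\nu$ for every $X\subseteq\mu^+$ of size $\nu^+$.
\end{lemma}
\begin{proof}
Take a counterexample $M$ with universe $\mu^+$ and predicate $\mu$. Expand it by a binary function $e$ such that $e(\alpha,\cdot)$ injects $\alpha$ into $\mu$, and then by Skolem functions. Allowing repetitions and dummy variables, list all terms as $h_k(x_1,\dots,x_k)$ for $1\le k<\omega$. Let $f(a)=h_k(a)$ if $a$ has length $k\geq 1$ and $h_k(a)<\mu$, and let $f(a)=0$ otherwise.

If $|X|=\nu^+$, then the Skolem hull $N$ of $X$ has size $\nu^+$ and $N\cap\mu\subseteq f[X^{<\omega}]$. Some $\alpha\in N$ has $\nu$ predecessors in $N$, so $e$ shows that $|N\cap\mu|\ge\nu$. The choice of $M$ excludes equality.
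\end{proof}

Suppose that $\kappa$ is inaccessible. From now on $\eta$ ranges over the infinite cardinals below $\kappa$. Let
\[\mathbb{P}_\eta=\Col(\omega,\eta^{+\omega})\times\Col(\eta^{+\omega+2},{<}\kappa).\]
This product of L\'evy collapses has size $\kappa$. It makes $\eta^{+\omega}$ countable, and it turns $\eta^{+\omega+1}$, $\eta^{+\omega+2}$ and $\kappa$ into $\aleph_1$, $\aleph_2$ and $\aleph_3$. Larger cardinals are preserved, so $\kappa^{+\omega}$ and $\kappa^{+\omega+1}$ become $\aleph_\omega$ and $\aleph_{\omega+1}$.

\begin{theorem}\label{thm:main}
If $\kappa$ is $(+\omega+1)$-subcompact and $2^\kappa<\kappa^{+\omega}$, then $\mathbb{P}_\rho$ forces $(\aleph_{\omega+1},\aleph_\omega)\chang(\aleph_1,\aleph_0)$ for some infinite cardinal $\rho<\kappa$.
\end{theorem}
\begin{proof}
Let $\mu=\kappa^{+\omega}$, and suppose that no $\rho$ works. By Lemma~\ref{lem:skolem}, we can choose for each $\eta$ a condition $p_\eta\in\mathbb{P}_\eta$ and a name $\dot f_\eta$ such that $p_\eta$ forces
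\[\dot f_\eta\colon(\mu^+)^{<\omega}\to\mu,\text{ and }\dot f_\eta[X^{<\omega}]\text{ is uncountable for all uncountable }X\subseteq\mu^+.\]

The set $D=\{(\eta,p)\mid p\in\mathbb{P}_\eta,\ p\le p_\eta\}$ has size $\kappa$. For $a\in(\mu^+)^{<\omega}$ and $n<\omega$, let $F(a,n)$ be the partial function from $D$ to $\kappa^{+n}$ given by
\[F(a,n)(\eta,p)=\beta\iff\beta<\kappa^{+n}\text{ and }p\Vdash_{\mathbb{P}_\eta}\dot f_\eta(\check a)=\check\beta.\]
By Hausdorff's formula, the number of partial functions from $D$ to $\kappa^{+n}$ is
\[(\kappa^{+n})^\kappa=\kappa^{+n}\cdot2^\kappa<\mu.\]
So $F$ takes at most $\mu$ values. Lemma~\ref{lem:reflect} gives $\rho<\kappa$ and $X\subseteq\mu^+$ of size $\rho^{+\omega+1}$ such that $T=F[X^{<\omega}\times\omega]$ has size at most $\rho^{+\omega}$.

Let $G\subseteq\mathbb{P}_\rho$ be generic with $p_\rho\in G$, and let $f=\dot f_\rho^G$. In $V[G]$, the set $X$ is uncountable and $T$ is countable. For each $a\in X^{<\omega}$, the ordinal $f(a)$ lies below some $\kappa^{+n}$ and is decided by some $p\le p_\rho$ in $G$, so $f(a)=F(a,n)(\rho,p)$. Hence
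\[f[X^{<\omega}]\subseteq\bigcup_{t\in T}t[\{\rho\}\times G].\]
Each $t\in T$ takes at most one value on $\{\rho\}\times G$, since any two conditions in $G$ are compatible. Thus $f[X^{<\omega}]$ is countable, contrary to the choice of $p_\rho$ and $\dot f_\rho$.
\end{proof}

\subsection{Other forcing notions}
The proof used only the size of $\mathbb{P}_\eta$ and its effect on cardinals. Under the original strong limit hypothesis, the same argument handles all forcing notions of size below $\kappa^{+\omega}$ at once.

\begin{theorem}\label{thm:general}
Let $\kappa$ be $(+\omega+1)$-subcompact, and suppose that $\mu=\kappa^{+\omega}$ is a strong limit. There is an infinite cardinal $\rho<\kappa$ such that every forcing notion of size less than $\mu$ which preserves the cardinal $\rho^{+\omega+1}$ forces
\[(\mu^+,\mu)\chang(\rho^{+\omega+1},|\rho^{+\omega}|).\]
\end{theorem}
\begin{remark}
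For the trivial forcing this is \cite[Theorem 16]{Hayut}. In \cite[Section 3]{EH2}, conclusions of this form are obtained from $\mu^+$-supercompactness for a Knaster forcing followed by a distributive one. Theorem~\ref{thm:general} requires no such factorization.
\end{remark}
\begin{proof}
Otherwise, choose for each $\eta$ a forcing $\mathbb{Q}_\eta$ showing that $\eta$ does not work. We may take its conditions to be ordinals below $\mu$. It preserves $\mu$ and $\mu^+$, and it forces $\eta^{+\omega+1}$ to be the successor of $|\eta^{+\omega}|$. So some $p_\eta\in\mathbb{Q}_\eta$ forces some $\dot f_\eta$ to be as in Lemma~\ref{lem:skolem} for $\nu=|\eta^{+\omega}|$. Let
\[F(a,n)=\{(\eta,p,\beta)\in\kappa\times\kappa^{+n}\times\kappa^{+n}\mid p\le_{\mathbb{Q}_\eta}p_\eta\text{ and }p\Vdash_{\mathbb{Q}_\eta}\dot f_\eta(\check a)=\check\beta\}.\]
Since $\mu$ is a strong limit, $F$ takes at most $\mu$ values. Take $\rho$ and $X$ from Lemma~\ref{lem:reflect}, let $T=F[X^{<\omega}\times\omega]$, and let $G\subseteq\mathbb{Q}_\rho$ be generic with $p_\rho\in G$.

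For each $t\in T$ there is at most one $\beta$ such that $(\rho,p,\beta)\in t$ for some $p\in G$. Every value $\beta=\dot f_\rho^G(a)$ with $a\in X^{<\omega}$ arises in this way: choose $p\in G$ extending $p_\rho$ and deciding it, and take $t=F(a,n)$ with $p,\beta<\kappa^{+n}$. So in $V[G]$ the function $\dot f_\rho^G$ takes at most $|\rho^{+\omega}|$ values on $X^{<\omega}$, while $|X|=\rho^{+\omega+1}$. This contradicts the choice of $p_\rho$ and $\dot f_\rho$.
\end{proof}

The count in Theorem~\ref{thm:main} breaks down when $2^\kappa>\kappa^{+\omega}$, and we do not know what happens in that case.

\begin{question}
Does Theorem~\ref{thm:main} remain true with no assumption on $2^\kappa$?
\end{question}

\end{document}
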